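\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\NA}{\mathbb N}
\newcommand{\RE}{\mathbb R}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Standing waves on the tadpole graph]{A short proof of the classification of NLS standing waves on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the classification, due to Cacciapuoti, Finco and Noja, of the real standing waves of the focusing cubic NLS on the tadpole graph. The list consists of:
1) cnoidal states supported on the ring, which issue from the embedded eigenvalues;
2) pairs of cnoidal states with a tail, created by a pitchfork at zero frequency;
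3) two families of dnoidal states, finite at each frequency.
In suitable coordinates the dnoidal orbits are circles and the junction condition is an ellipse. This reduces each dnoidal family to one explicit function of an angle, whose graph is determined by a single differential identity. The argument also gives the exact number of states and shows that every higher pair is born in one nondegenerate fold.
\end{abstract}

\maketitle

\section{Introduction}

On the line, a standing wave of the focusing nonlinear Schr\"odinger equation (NLS) is determined by its frequency, up to symmetries. On a network this is no longer so. A bounded edge can carry many oscillations, and the vertex conditions decide which of them can be joined to a decaying wave on an unbounded edge. The basic example is the tadpole graph, made of one ring and one half-line. For the cubic equation its standing waves were classified by Cacciapuoti, Finco and Noja \cite{CFN}, who matched Jacobian elliptic functions at the junction. The matching computation is not written out in \cite{CFN}. Neither is the study of the two transcendental equations to which it leads, on which the number of dnoidal states and their birth in pairs depend.

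Parts of the picture have since been proved by other means; see the review \cite{KNP}. Noja, Pelinovsky and Shaikhova \cite{NPS} obtained the states without tail from the monotonicity of the period, and constructed the branches that bifurcate at zero frequency. Kairzhan, Marangell, Pelinovsky and Xiao \cite{KMPX} proved that there is a unique positive state decreasing away from the midpoint of the ring, by differentiating a period function after regularizing its singular integrand. Agostinho, Correia and Tavares \cite{ACT} determined, by a phase plane analysis, all positive states that are monotone on each half of the ring, and found the threshold $\operatorname{arsinh}(1/\sqrt3)=\ln\sqrt3$ that appears below. The papers \cite{NPS,ACT} allow any power nonlinearity. We know of no earlier proof of the statements on the higher dnoidal states.

Here we prove the whole classification by one-variable calculus. We compare first integrals across the junction, as in \cite{KMPX,ACT}, and treat the cnoidal states by the monotonicity of the period, as in \cite{CFN,NPS}. The simplification concerns the dnoidal states. We parametrize them by the total angle through which a point turns on a circle while one runs along half of the ring. The length of the ring is then an explicit integral with a smooth integrand, and one lemma describes it for both families and any number of oscillations. The tools are classical. The angle is essentially twice Jacobi's amplitude, and the identity \eqref{legendre} is a form of Legendre's differential equation for the incomplete elliptic integral of the first kind \cite[\S19.4]{NIST}; the use of such equations to study period functions is standard. The observation that makes the proof short is that the inhomogeneous term of this equation cancels along the junction condition.

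We keep the setting of \cite{CFN}. A function on the graph is a pair $\Phi=(u,\eta)$, with $u$ defined on the head $[-L,L]$ and $\eta$ on the tail $[0,\infty)$. The operator $H\Phi=(-u'',-\eta'')$ acts on the pairs of $H^2$ functions that satisfy the Kirchhoff conditions
\begin{equation}\label{bc}
u(L)=u(-L)=\eta(0),\qquad u'(L)-u'(-L)=\eta'(0).
\end{equation}
For $n\in\NA=\{1,2,\dots\}$ it has the embedded eigenvalue $\lambda_n=(n\pi/L)^2$, with eigenfunction $\Upsilon_n=(\sin(n\pi x/L),0)$. The constant pair $(1,1)$ is a resonance at zero energy. The evolution equation is $i\partial_t\Psi=H\Psi-|\Psi|^2\Psi$.

\section{Nonlinear stationary states}

For a real profile $\Phi=(u,\eta)$ in the domain of $H$, the function $e^{-i\omega t}\Phi$ solves the NLS exactly when both $u$ and $\eta$ solve
\begin{equation}\label{ode}
-f''-f^3=\omega f .
\end{equation}
We call a nonzero profile of this kind a \emph{state}, and we identify $\Phi$ with $-\Phi$. As in \cite{CFN}, the classification concerns profiles that are real up to a constant phase; see Section \ref{s:complex}. For $\omega<0$ we write
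\[
\mu=\sqrt{-\omega},\qquad \ell=\mu L,\qquad \phi(y)=\sqrt2\,\mu\sech(\mu y).
\]
The Jacobian functions and the complete integral $K$ are those of \cite[Ch.~22]{NIST}. They serve only to write the solutions down, through the equations $\cn''=(2k^2-1)\cn-2k^2\cn^3$ and $\dn''=(2-k^2)\dn-2\dn^3$, where $k$ is the modulus. Finally, we set
\[
T_*=\int_0^\pi\frac{d\theta}{\sqrt{2+\cos\theta}}\approx 2.34 .
\]

\begin{theorem}
The states are exactly the following.
\begin{enumerate}[\rm(a)]
\item For $n\in\NA$ and $\omega<\lambda_n$, the state $\Phi_{\omega,n}=(U_{\omega,n},0)$, where
\[
U_{\omega,n}(x)=(-1)^n a\cn\Big(\gamma\Big(x-\frac L{2n}\Big);k\Big),\qquad \gamma=\sqrt{a^2+\omega},\quad k=\frac a{\sqrt2\,\gamma},
\]
and $a>0$ is the unique amplitude for which $4K(k)/\gamma=2L/n$. The head is odd and has $2n$ nodes. As $\varepsilon=\lambda_n-\omega\downarrow0$,
\[
\Phi_{\omega,n}=(-1)^n\sqrt{4\varepsilon/3}\;\Upsilon_n+O(\varepsilon^{3/2}).
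\]

\item For $n\in\NA$ and $\omega<0$, the two states $\Phi^\pm_{\omega,n}=\big(U_{\omega,n}(\delta\pm x),\phi(y)\big)$, where $\delta\in(0,L/2n)$ solves $U_{\omega,n}(L+\delta)=\sqrt2\,\mu$. Their heads have $2n$ nodes and are neither even nor odd. As $\omega\uparrow0$, $\Phi^\pm_{\omega,n}=\pm\Phi_{0,n}+O(\mu)$.

\item For $\omega<0$ and $j\in\{0,1\}$, the states $(u(x),\phi(y-b))$ with
\begin{equation}\label{dn}
u(x)=\frac{\sqrt2\,\mu}{\sqrt{2-\kappa^2}}\,\dn\Big(\frac{\mu x}{\sqrt{2-\kappa^2}}-jK(\kappa);\kappa\Big),\qquad
\tanh(\mu b)=\frac{2u'(L)}{\mu\,u(L)},
\end{equation}
where $\kappa\in(0,1)$ is any root of
\begin{equation}\label{kappa}
3\kappa^4\,(\sn^2\cn^2)\Big(\frac{\ell}{\sqrt{2-\kappa^2}}-jK(\kappa);\kappa\Big)=1-\kappa^2 .
\end{equation}
\end{enumerate}
The states in {\rm(c)} are counted as follows. Let $m$ be the number of critical points of $u$ in $(0,L)$. There are thresholds
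\[
\ell_{0,0}=0,\qquad \ell_{1,0}=\ln\sqrt3,\qquad \ell_{j,m}\in\big(mT_*,(m+1)T_*\big)\quad(m\ge1)
\]
with these properties.
\begin{enumerate}[\rm(i)]
\item Family $j$ has one state with $m=0$ if $\ell>\ell_{j,0}$, and none otherwise.
\item For each $m\ge1$ it has no state, one state or two states according as $\ell<\ell_{j,m}$, $\ell=\ell_{j,m}$ or $\ell>\ell_{j,m}$. The two states merge into a nonzero state as $\ell\downarrow\ell_{j,m}$.
\item The number of states in family $j$ differs from $2\lfloor\ell/T_*\rfloor$ by at most one. If they are listed as $\Xi_{\omega,j,1},\Xi_{\omega,j,2},\dots$ by decreasing $\kappa$, then $m$ is nondecreasing along the list. The shift $b$ has the sign of $(-1)^{j+m+1}$.
\item For $\ell\le\ln\sqrt3$ the only state in {\rm(c)} is $\Xi_{\omega,0,1}$. As $\omega\uparrow0$ it satisfies $b=-2L+O(\mu^2)$ and $\Xi_{\omega,0,1}=\sqrt2\,\mu\,(1,1)+O(\mu^3)$.
\end{enumerate}
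All these states form continuous branches in $\omega$. The remainders are uniform on the graph in {\rm(a)} and {\rm(b)}, and on its bounded subsets in {\rm(iv)}.
\end{theorem}

The rest of this section is the proof.

\subsection{The tail and the junction}
Along a solution of \eqref{ode} the quantity
\[
\En(f)=(f')^2+\omega f^2+\tfrac12f^4
\]
is constant, so every solution extends to $\RE$. The solutions with $\En=0$ are $0$ and, if $\omega<0$, the functions $\pm\phi(\cdot-b)$, because these exhaust the Cauchy data with $\En=0$. Since $\eta\in H^2$, we have $\En(\eta)=0$. Subtracting this from $\En(u)$ at the junction gives
\[
\En(u)=u'(L)^2-\eta'(0)^2=u'(-L)^2-\eta'(0)^2 .
\]
Hence $u'(L)=\pm u'(-L)$. By \eqref{bc} and uniqueness for the Cauchy problem, exactly one of the following holds.
\begin{enumerate}
\item[(P)] $u'(L)=u'(-L)$. Then $u$ is $2L$-periodic, $\eta'(0)=0$ and $\En(u)=u'(L)^2$.
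\item[(E)] $u'(L)=-u'(-L)\ne0$. Then $u$ is even, $\eta'(0)=2u'(L)$ and $\En(u)=-3u'(L)^2<0$.
\end{enumerate}

\subsection{The cn-states}
Consider case (P). If $\En(u)=0$, periodicity forces $u=0$ and then $\eta=0$. So $\En(u)>0$. Each positive level of $\En$ is a single closed orbit, whose amplitude $a$ satisfies $a^2>\max(0,-2\omega)$. Thus $u$ is a translate of $a\cn(\gamma x;k)$, with $\gamma$ and $k$ as in (a). Its least period is
\begin{equation}\label{period}
\frac{4K(k)}\gamma=4\int_0^{\pi/2}\frac{dt}{\sqrt{\omega+a^2(1-\frac12\sin^2t)}} .
\end{equation}
This has negative derivative in $a$. It decreases to $0$, starting from $2\pi/\sqrt\omega$ if $\omega>0$ and from $\infty$ if $\omega\le0$. It therefore takes the value $2L/n$ if and only if $\omega<\lambda_n$. In that case it does so for a single $a$, which depends smoothly on $\omega$.

So $u$ is a translate of some $U=U_{\omega,n}$, a function that is odd and has $U(L)=0<U'(L)$. Since $\eta'(0)=0$, the tail is $0$ or, up to sign, $\phi$. The only condition left in \eqref{bc} is $u(L)=\eta(0)$. In one period $U$ takes the value $0$ twice, which gives $u=\pm U$. If $\omega<0$, it also takes the value $\phi(0)=\sqrt2\,\mu<a$ twice, with opposite slopes, which gives $u=U(\delta\pm x)$. These are the states in (a) and (b). In (b) we have $u(\pm L)>0$ and $u'(L)=u'(-L)\ne0$, so $u$ is neither odd nor even.

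For $\omega$ near $\lambda_n$ and small $a$, the period \eqref{period} equals $2\pi(\omega+\frac34a^2)^{-1/2}+O(a^4)$. Hence $a^2=\frac43\varepsilon+O(\varepsilon^2)$, and the expansion in (a) follows from $\gamma=n\pi/L+O(\varepsilon)$ and $\cn=\cos+O(k^2)$. As $\omega\uparrow0$ we have $U_{\omega,n}=U_{0,n}+O(\mu^2)$ in $C^1$, and the implicit function theorem gives
\begin{equation}\label{delta}
\delta=\sqrt2\,\mu/U_{0,n}'(L)+O(\mu^2).
\end{equation}
This proves the expansion in (b).

\subsection{The dn-states}
Consider case (E). Since $\En(u)<0$, we have $\omega<0$ and $u$ has no zero; we take $u>0$. Conversely, let $u$ be a positive even solution of \eqref{ode} with
\begin{equation}\label{match}
\En(u)=-3u'(L)^2<0 .
\end{equation}
Then the Cauchy data $(u(L),2u'(L))$ have $\En=0$. They define a tail $\phi(y-b)$ that satisfies \eqref{bc}, with $b$ as in \eqref{dn}. So it remains to solve \eqref{match}.

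Put $u(x)=\mu v(\mu x)$, so that $v''=v-v^3$, and let $Z=v^2-1-i\sqrt2\,v'$. Then
\[
Z'=i\sqrt2\,v\,Z,\qquad |Z|^2=1+2\En(u)/\mu^4 .
\]
The positive even solutions with $\En<0$ are thus labelled by $\rho=Z(0)=v(0)^2-1\in(-1,1)$. For them $Z=\rho e^{i\theta}$, where $\theta(0)=0$ and
\[
\theta'=\sqrt2\,v=\Omega(\theta,\rho),\qquad \Omega(\theta,\rho):=\sqrt{2+2\rho\cos\theta}.
\]
The angle $\psi=\theta(\ell)$ reached at the junction is therefore determined by
\[
\ell=F(\psi,\rho):=\int_0^\psi\frac{d\theta}{\Omega(\theta,\rho)} .
\]
Condition \eqref{match} reads $1-\rho^2=6v'(\ell)^2=3\rho^2\sin^2\psi>0$. Geometrically, $Z(\ell)$ lies on the ellipse $(\operatorname{Re}Z)^2+4(\operatorname{Im}Z)^2=1$, off the real axis. Equivalently, for some $j\in\{0,1\}$ and some integer $m\ge0$,
\[
\rho=\rho_j(\psi):=\frac{(-1)^j}{\sqrt{1+3\sin^2\psi}},\qquad \psi\in I_m:=\big(m\pi,(m+1)\pi\big).
\]
We conclude that \emph{the states of type {\rm(E)} correspond one-to-one to the solutions $(j,\psi)$ of}
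\begin{equation}\label{length}
\Lambda_j(\psi):=F\big(\psi,\rho_j(\psi)\big)=\ell,\qquad \psi\in I_0\cup I_1\cup\cdots .
\end{equation}
Since $\sqrt2\,v'=-\rho\sin\theta$, the index $m$ is the number of critical points of $u$ in $(0,L)$, and $b$ has the sign of $(-1)^{j+m+1}$.

To recover the explicit formulas, put $\kappa^2=2|\rho|/(1+|\rho|)$. The function in \eqref{dn} is an even solution of \eqref{ode} with value $\mu\sqrt{1+\rho}$ at $x=0$, so it is $u$. We have $1-\rho^2=4(1-\kappa^2)/(2-\kappa^2)^2$ and $\dn'=-\kappa^2\sn\cn$, so the condition $1-\rho^2=6v'(\ell)^2$ is \eqref{kappa}. This completes the list (a)--(c). The count is read off from the graph of $\Lambda_j$.

\begin{lemma}
On $I_0$ the function $\Lambda_j$ has positive derivative and range $(\ell_{j,0},\infty)$. On $I_m$, $m\ge1$, it tends to $\infty$ at both ends and has exactly one critical point. This is a nondegenerate minimum, and the minimum value $\ell_{j,m}$ lies in $(mT_*,(m+1)T_*)$.
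\end{lemma}

\begin{proof}
Let $G=\rho(1-\rho^2)\,\partial_\rho F$. We first record two facts that hold for all $\psi>0$ and $0<|\rho|<1$. The first is the identity
\begin{equation}\label{legendre}
\partial_\rho\big[\rho(1-\rho^2)\,\partial_\rho\Omega^{-1}\big]-\tfrac34\rho\,\Omega^{-1}
=-\partial_\theta\big[\Omega^{-3}\sin\theta\big],
\end{equation}
in which both sides equal $\Omega^{-5}(\rho\cos^2\theta-2\cos\theta-3\rho)$. Its integral over $(0,\psi)$ gives the first of the formulas
\begin{equation}\label{partials}
\partial_\rho G=\tfrac34\rho F-\Omega^{-3}\sin\psi,\qquad
\partial_\psi G=-\rho(1-\rho^2)\,\Omega^{-3}\cos\psi ,
\end{equation}
and the second is immediate. Here and below, $\Omega$ outside an integral means $\Omega(\psi,\rho)$. The second fact is the bound
\begin{equation}\label{bound}
\rho\,\partial_\rho F=-\int_0^\psi\frac{\rho\cos\theta}{(2+2\rho\cos\theta)^{3/2}}\,d\theta>-2^{-3/2}\rho\sin\psi ,
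\end{equation}
which holds because $t(2+2t)^{-3/2}<2^{-3/2}t$ for $0<|t|<1$.

Now set $\rho=\rho_j(\psi)$, drop the index $j$, and use a dot for the total derivative in $\psi$. Then $\dot\rho=-\rho(1-\rho^2)\cot\psi$. Hence the two terms with $\Omega^{-3}$ cancel in $\dot G=\partial_\psi G+\dot\rho\,\partial_\rho G$, and we obtain
\begin{equation}\label{system}
\dot\Lambda=\Omega^{-1}-G\cot\psi,\qquad \dot G=\tfrac34\rho\dot\rho\,\Lambda .
\end{equation}

On the right half of $I_m$, midpoint included, we have $\cot\psi\le0$. By \eqref{bound}, $G>-2^{-3/2}|\sin\psi|$. Since $\Omega<2$, it follows that $\dot\Lambda>\frac12-2^{-3/2}>0$.

On the open left half we have $\tan\psi>0$, and we consider
\[
h:=\dot\Lambda\tan\psi=\Omega^{-1}\tan\psi-G .
\]
There $\rho\dot\rho<0$, so $\dot G<0$. The term $\Omega^{-1}\tan\psi$ is increasing. Indeed, in terms of the increasing variable $s=\sqrt{1+4\tan^2\psi}>1$ we have $\rho\cos\psi=\pm1/s$ with a fixed sign, and so $\Omega^{-2}\tan^2\psi=s(s\mp1)/8$. Thus $\dot h>0$. Consequently $\Lambda$ has at most one critical point in $I_m$, and $\ddot\Lambda=\dot h\cot\psi>0$ at such a point.

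At an endpoint of $I_m$ other than $0$ we have $|\rho|\to1$. Then $\Lambda\to\infty$ by Fatou's lemma, since $\int_0^\pi(2\pm2\cos\theta)^{-1/2}d\theta=\infty$. This gives the minimum for $m\ge1$. As $\psi\downarrow0$, put $\theta=\psi t$ with $0\le t\le1$. Then $\Omega^2=4+O(\psi^2)$ if $j=0$, and $\Omega^2=\psi^2(3+t^2)+O(\psi^4)$ if $j=1$. Hence
\begin{equation}\label{small}
\Lambda_0(\psi)=\frac\psi2+O(\psi^3),\qquad \Lambda_1(0^+)=\int_0^1\frac{dt}{\sqrt{3+t^2}}=\ln\sqrt3 .
\end{equation}
If $h\le0$ at some point of $(0,\pi/2)$, then $\dot\Lambda\le-c\cot\psi$ near $0$ for some $c>0$. This would give $\Lambda(0^+)=\infty$, contrary to \eqref{small}. So $\dot\Lambda>0$ on $I_0$.

Finally, $T(\rho)=F(\pi,\rho)$ is even in $\rho$, and by \eqref{bound} it increases with $|\rho|$. Since $F(m\pi,\rho)=mT(\rho)$,
\begin{equation}\label{sandwich}
mT(\rho)<\Lambda<(m+1)T(\rho)\qquad\text{on }I_m .
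\end{equation}
Now $|\rho|\ge\frac12$, with equality at the midpoint of $I_m$, and $T(\frac12)=T_*$. This gives the bounds on the minimum.
\end{proof}

Statements (i) and (ii) follow from \eqref{length} and the lemma. The branches are continuous, and each pair merges at its threshold, because a state depends continuously on $(\psi,\mu)$ and $\psi$ is found by inverting a monotone piece of $\Lambda_j$.

For (iii), let $M=\lfloor\ell/T_*\rfloor$ and note that $T_*>\pi/\sqrt3>\ln\sqrt3$. All thresholds with $m<M$ lie below $\ell$, and all those with $m>M$ lie above it. So the number of states is between $2M-1$ and $2M+1$. By \eqref{sandwich}, $m=\lfloor\ell/T(\rho)\rfloor$. As $T(\rho)$ increases with $\kappa$, the ordering follows. The sign of $b$ was found above.

The first claim in (iv) follows from (i) and (ii). As $\ell\downarrow0$, \eqref{small} gives $\psi=2\ell+O(\ell^3)$. Hence $v=\sqrt2+O(\ell^2)$ on the head, and $\tanh(\mu b)=-2\rho\,\Omega^{-1}\sin\psi=-2\ell+O(\ell^3)$. These give the two expansions, and the theorem is proved. \qed

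\section{Further remarks and conclusions}

The theorem gives the bifurcation diagram of \cite{CFN}. Equation \eqref{kappa} is the pair of equations found there, since for $j=1$ the shift by $K$ turns it into $3\kappa^4\sn^2\cn^2=\dn^4$ at the unshifted argument. The pairs are $\Xi_{\omega,j,2m}$ and $\Xi_{\omega,j,2m+1}$, and the thresholds $\alpha_m^*$ and $\beta_m^*$ of \cite{CFN} are $\ell_{0,m}$ and $\ell_{1,m}$. Every dn-state has maximum larger than $\mu$: either the head passes through $v^2=1+|\rho|$, or $b>0$. By (iv), $\Xi_{\omega,0,1}$ is therefore the only dn-branch that bifurcates from zero.

Three details differ from the arXiv text of \cite{CFN}. The remainder in (b) has order $|\omega|^{1/2}$ rather than $|\omega|$, as the height of the tail shows. The alternating signs listed there for the shifts are those of $-b$. The limit of $|b|$ in (iv) is $2L$ rather than $L$. The first and third points agree with \cite[Sections 3 and 4]{NPS}.

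\subsection{Resonances at the threshold}
By (iv), the branch $\Xi_{\omega,0,1}$ leaves zero in the direction of the resonance $(1,1)$ of $H$. The pitchfork behaves in the same way. With $U=U_{0,n}$, formula \eqref{delta} gives, on bounded sets,
\[
\Phi^\pm_{\omega,n}=\pm\Phi_{0,n}+\frac{\sqrt2\,\mu}{U'(L)}\,\big(U',U'(L)\big)+O(\mu^2).
\]
The pair $(U',U'(L))$ satisfies \eqref{bc} and is a bounded solution of the linearized equation $(H-3\Phi_{0,n}^2)X=0$. As observed in \cite{CFN}, this equation has no nonzero solution in $L^2$. Indeed, the tail of such a solution is affine, hence zero. Its head is then a combination of $U'$ and $U+xU'$ that vanishes at $\pm L$, hence is zero too.

\subsection{Magnetic flux through the ring}
Replace $-d^2/dx^2$ on the head by $(-i\,d/dx+A)^2$, and suppose that the flux $2AL$ equals $2\pi n$ for an integer $n$. The function $\chi(x)=(-1)^ne^{-iAx}$ satisfies $\chi(\pm L)=1$, $\chi'(L)=\chi'(-L)$ and $(-i\,d/dx+A)(\chi u)=-i\chi u'$. So $(u,\eta)\mapsto(\chi u,\eta)$ preserves \eqref{bc} and maps the standing waves without field bijectively onto those with field. This is the gauge argument of \cite{CFN}, and it carries the whole theorem over to quantized flux.

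\subsection{Complex profiles}\label{s:complex}
For a complex solution the current $\operatorname{Im}(\bar uu')$ is constant on the head. If it vanishes, the Cauchy data of $u$ are real after a constant change of phase, and then so are $u$ and, by \eqref{bc}, $\eta$. The theorem therefore lists all standing waves without current. This includes every standing wave with $\omega\ge0$, since then $\eta=0$ and $u(L)=0$. For $\omega<0$ the restriction cannot be dropped, either here or in \cite{CFN}. At $\omega=-\lambda_n$ the pair $\big(\sqrt2\,\mu\,e^{i\mu(x-L)},\phi(y)\big)$ is a standing wave with nonzero current. Waves of this kind are discussed in \cite{GW} for a tail of finite length, and we do not classify them.

\end{document}
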